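\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Complexity of surgery manifolds and signatures of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cha deduced from his universal bound for Cheeger-Gromov invariants
  that the complexity of $n$-surgery on a knot grows linearly
  in~$|n|$.  We give a short direct proof which uses only ordinary
  signatures of 4-manifolds.  It rests on the observation that a
  $d$-fold cover of a triangulated 3-manifold is made of the same
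  tetrahedra as $d$ copies of the manifold.  The denominator in the
  lower bound drops from $627419520$ to~$18$.
\end{abstract}

\maketitle

\section{Main results}

In~\cite{Cha-surgery}, Cha determined the growth rate of the
complexity of integral surgeries on a knot, as an application of the
theory of $L^2$ $\rho$-invariants and triangulations developed
in~\cite{Cha-bounds}.  In this paper we prove his theorem, with better
constants, without that theory.

\subsection*{Bounds for surgery manifolds}

A \emph{pseudo-simplicial triangulation} of a closed 3-manifold $M$
presents $M$ as a finite set of tetrahedra whose faces are glued in
pairs by affine maps.  The \emph{complexity} $c(M)$ is the least number
of tetrahedra needed.  Given a knot $K\subset S^3$, write $c(K)$ for
its crossing number and $M(K,n)$ for the result of $n$-surgery on it.

\begin{theoremalpha}\label{thm:A}
  Every knot $K\subset S^3$ and every nonzero integer $n$ satisfy
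  \[
  \frac{|n|-3-3c(K)}{18} \le c(M(K,n)) \le 6|n|+12c(K).
  \]
  In particular $c(M(K,n))\in\Theta(n)$, and $c(M(K,n))\to\infty$ as
  $|n|\to\infty$.
\end{theoremalpha}

This implies \cite[Theorem~A]{Cha-surgery}, where the lower bound is
$(|n|-3-6c(K))/627419520$ and the upper bound is $96|n|+128c(K)$.

The same argument gives Cha's second lower bound.  Let $A$ be a Seifert
matrix of~$K$, let
$\sigma_K(\omega)=\sign\big((1-\omega)A+(1-\overline\omega)A^T\big)$ be
the Levine-Tristram signature, and put
\[
\bar\sigma(K,d)=\frac1d\sum_{k=1}^{d-1}\sigma_K(e^{2\pi k\sqrt{-1}/d}).
\]

\begin{theoremalpha}\label{thm:B}
  Every knot $K\subset S^3$ and every nonzero integer $n$ satisfy
  \[
  c(M(K,n)) \ge \frac{3\big|\bar\sigma(K,|n|)\big|-|n|+1}{18}.
  \]
\end{theoremalpha}

This is \cite[Theorem~B]{Cha-surgery} with $18$ in place of
$627419520$.  It is the estimate used there to exhibit hyperbolic
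manifolds whose complexity is much larger than their Gromov norm.

\subsection*{The method and earlier work}

The difficulty in Cha's proof lies in the inequality
$|\rho^{(2)}(M,\phi)|\le 209139840\cdot c(M)$ of
\cite[Corollary~1.11]{Cha-bounds}.  To prove it he embeds the target of
$\phi$ in an acyclic group, uses controlled chain homotopies to find a
small 4-chain in the classifying space bounded by the fundamental cycle
of~$M$, and converts this chain into a bordism with few 2-handles.
Lim~\cite{Lim-enhanced} improved the constants, most of all for
spherical space forms, where he uses a rational 4-chain; he obtained
$c(L(n,1))\ge (n-3)/4043520$.  Cha and Lim~\cite{Cha-Lim} extended the
method to all dimensions.  For finite groups, Lim and
Weinberger~\cite{Lim-Weinberger} use coverings of group-colored
polyhedra to find a small chain bounded by a multiple of the
fundamental cycle.  Their work and Lim's are the closest to ours.
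There are also geometric proofs of linear bounds, by
hyperbolization~\cite{Lim-Weinberger} and by
asphericalization~\cite{Lim-asph}.  These require $\phi$ to be
injective, which the abelianization of $\pi_1(M(K,n))$ usually is not.

We keep Cha's idea of bounding signatures by counting the 2-handles of
a bordism, and, as in \cite{Lim-enhanced,Lim-Weinberger}, we allow
several copies of~$M$.  The simplification is that no 4-chain has to be
found.  A $d$-fold cover $\wt M$ and the disjoint union $dM$ of $d$
copies of $M$ consist of the same tetrahedra.  Matching them gives a
singular bordism between $\wt M$ and $dM$ which maps to $M$ itself, and
one Euler characteristic count bounds the cost of removing its
singularities.  Thus we need no classifying spaces, chain homotopies or
$L^2$-signatures, nor the Casson-Gordon-Gilmer surgery formula used
in~\cite{Cha-surgery}.  Our argument is confined to finite covers, and
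does not reprove the bound of~\cite{Cha-bounds} for infinite groups.

We remark that 3-dimensional methods apply to special families.  Exact
values of $c(L(n,1))$ are known when $n$ is divisible by
two~\cite{JRT} or three~\cite{Hobkirk-Spreer}.  Even Dehn fillings are
treated in~\cite{JRST}, and the complexity of elliptic manifolds is
determined up to a universal factor in~\cite{Lackenby-Purcell}.

\section{Proofs of the lower bounds}

Section~\ref{sec:facts} lists the classical facts we use.
Section~\ref{sec:matching} contains the main construction, and
Section~\ref{sec:surgery} applies it to surgery manifolds.  Manifolds
are compact and oriented, and may be disconnected.  As their dimension
is at most four, we do not distinguish PL from smooth.

\subsection{Signature defects of covers}\label{sec:facts}

For a finite group $G$, a \emph{$G$-cover} is a principal $G$-bundle.
A $\Z_d$-cover of a 4-manifold \emph{branched} along an oriented
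surface is a $\Z_d$-cover away from the surface which is the standard
cover $z\mapsto z^d$ on each normal disk.  If a 4-manifold $V$ is
equipped with a $d$-fold cover $\wt V$, branched or not, put
\[
\delta(V)=\sign\wt V-d\sign V.
\]
This is zero for a trivial cover.  We use four facts.

\begin{enumerate}
\item[(S1)] (Novikov; see \cite{Kirby}.)  The signature, and therefore
  $\delta$, is additive when 4-manifolds are glued along boundary
  components.
\item[(S2)] (Rokhlin; see \cite{Kirby}.)  Every closed 3-manifold
  bounds a 4-manifold.
\item[(S3)] (Hirzebruch \cite{Hirzebruch}.)  For a $\Z_d$-cover of a
  closed 4-manifold $Y$ branched along $S$, we have
  $\delta(Y)=-\frac{d^2-1}{3d}\,S\cdot S$.
\item[(S4)] (Viro \cite{Viro}; see also \cite[Chapter~XII]{Kauffman}.)
  The $\Z_d$-cover of $B^4$ branched along a pushed-in Seifert surface
  of $K$ has signature $d\,\bar\sigma(K,d)$.
\end{enumerate}

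\subsection{A 4-manifold from matched tetrahedra}\label{sec:matching}

In the next proof we remove singularities in the classical way,
replacing the cone on a link by a manifold which the link bounds
(compare~\cite{Sullivan}).  In \cite[Section~3]{Cha-bounds} the
corresponding work is done by transversality and surgery.

\begin{theorem}\label{thm:filling}
  Let $M$ be a closed 3-manifold and $\wt M\to M$ a $G$-cover, where
  $|G|=d$.  Then there is a 4-manifold $V$ with $\partial V=-dM$, and
  an unbranched $G$-cover of $V$ which restricts to $\wt M$ over each
  copy of~$M$, such that
  \[
  |\delta(V)|\le 6d^2c(M).
  \]
\end{theorem}

\begin{proof}
  \emph{Step 1: matching.}  Triangulate $M$ with $t=c(M)$ tetrahedra,
  and lift the triangulation to $N=\wt M\sqcup -dM$.  Over each
  tetrahedron of $M$ lie $d$ tetrahedra of $\wt M$ and $d$ tetrahedra
  of~$-dM$.  Match the former with the latter in any way.  Form a space
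  $Z$ from $N\times[0,1]$ by identifying matched tetrahedra in
  $N\times0$, compatibly with their projections to~$M$.  The projection
  descends to a map $Z\to M$.

  Thus $Z$ consists of $2dt$ prisms $\Delta^3\times[0,1]$, whose
  3-dimensional faces, other than the tops, are glued in pairs by
  orientation reversing maps.  The tops form $N=N\times1$.  The bottoms
  form a 3-dimensional complex~$Q$, away from which $Z$ is a manifold.

  A $k$-dimensional face of the bottom of a prism has a $(3-k)$-simplex
  as its link in the prism.  For a $k$-simplex $s$ of $Q$, these
  simplices, one for each occurrence of $s$ in a prism, are glued along
  their facets in pairs to form the link $L_s$ of $s$ in~$Z$.  Any two
  occurrences are related by a sequence of gluings.  So $L_s$ is a pair
  of points if $k=3$, a circle if $k=2$, and a closed connected surface
  if $k=1$.  Moreover, no sequence of gluings carries $s$ to itself by
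  a nontrivial map, since the gluings commute with the projection to
  $M$ and open simplices embed in~$M$.  (An edge of $M$ is not glued to
  itself in reverse, because $M$ is a manifold.)

  Consequently, just as in the handle decomposition associated with a
  triangulation, $Z$ is built from a collar of $N$ by attaching one
  \emph{block}
  \[
  D^k\times\cone(L_s) \quad\text{along}\quad D^k\times L_s
  \]
  for each $k$-simplex $s$ of $Q$, in the order $k=3,2,1,0$.
  Explicitly, in a prism with barycentric coordinates $x_i$ and height
  $y$, the block of $s$ is given by
  $y+\sum_{i\notin s}x_i\le 10^{-k-1}$, with the interiors of the
  blocks of lower dimensional simplices removed.

  \smallskip
  \emph{Step 2: removing the singularities.}  The blocks with $k=3$ are
  1-handles and those with $k=2$ are 2-handles.  Attach them to the
  collar.  The result is an oriented 4-manifold whose boundary contains
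  $D^1\times L_s$ for each edge $s$ of~$Q$.  Hence the surface $L_s$ is
  orientable and bounds a handlebody~$H_s$.  Attach $D^1\times H_s$ in
  place of $D^1\times\cone(L_s)$, and omit the blocks of the vertices.
  This gives a 4-manifold~$W$.  Write $\partial W=N\sqcup N'$.

  Extending the identity of each surface $L_s$ to a map
  $H_s\to\cone(L_s)$, we obtain a map $W\to Z$ which sends $N'$ into
  the blocks of the vertices.  Pull back the cover $\wt M\to M$ along
  $W\to Z\to M$.  The resulting cover of $W$ is trivial over $N'$,
  because the blocks of the vertices are disjoint cones.  It is also
  trivial over $\wt M\subset N$, where it has the diagonal section.
  By~(S2) we can cap off $N'$ and $\wt M$ with 4-manifolds carrying
  trivial covers.  Let $V$ be the result.  Then $\partial V=-dM$, and
  $\delta(V)=\delta(W)$ by~(S1).

  \smallskip
  \emph{Step 3: counting.}  Let $Q$ have $f$ triangles and $e$ edges,
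  and let $g$ be the sum of the genera of the $e$ surfaces~$L_s$.
  Attaching $D^1\times H_s$ amounts to attaching
  $\operatorname{genus}(L_s)$ handles of index two and one of index
  three.  So $W$ is built on $N$ with $f+g$ handles of index two.

  Each of the $2dt$ prisms has six bottom edges, so the surfaces $L_s$
  have $12dt$ triangles and $18dt$ edges in total.  Their vertices
  correspond to the incidences of 2-cells of $Z$ with edges of~$Q$.
  The triangles of $Q$ give $3f$ vertices.  In addition, the square
  $s'\times[0,1]$ gives a vertex of $L_s$ for each edge $s'$ of $N$
  which maps to~$s$.  Every $s$ has at least two such edges, one in
  $\wt M$ and one in $-dM$, since every tetrahedron of $Q$ comes from
  both.  Adding up the Euler characteristics of the surfaces, we find
  \[
  2e-2g\ \ge\ (3f+2e)-18dt+12dt.
  \]
  That is, $3f+2g\le 6dt$, and so $f+g\le 3dt$.

  The intersection form of $W$ factors through the image of $H_2(W)$ in
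  $H_2(W,N)$, whose rank is at most the number of 2-handles.  Therefore
  $|\sign W|\le 3dt$.  Each handle has $d$ lifts, so likewise
  $|\sign\wt W|\le 3d^2t$.  It follows that $|\delta(W)|\le 6d^2t$.
\end{proof}

\subsection{Application to surgery manifolds of knots}\label{sec:surgery}

We now close up $V$ with copies of the trace of the surgery.

\begin{theorem}\label{thm:surgery}
  Let $K\subset S^3$ be a knot, let $n>0$, and let $d$ be a positive
  divisor of~$n$.  Then
  \[
  \Big|\bar\sigma(K,d)-\frac{d-1}{d}+\frac{(d^2-1)n}{3d^2}\Big|
  \le 6\,c(M(K,n)).
  \]
\end{theorem}

\begin{proof}
  Let $X$ be $B^4$ with a 2-handle $D^2\times D^2$ attached along $K$
  with framing~$n$, so that $M=\partial X$ is $M(K,n)$.  Let $F$ be a
  Seifert surface of~$K$.  Push it into $B^4$ and cap it with the core
  of the handle to get a closed surface~$S$.  Then $S\cdot S=n$ and
  $\sign X=1$.

  Let $\wt B$ be the $\Z_d$-cover of $B^4$ branched along the
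  pushed-in~$F$.  Over $S^3\smallsetminus K$ it is classified by the
  linking number with $K$ modulo $d$, which vanishes on the framing
  curve because $d$ divides~$n$.  So the cover extends over the handle
  as $(w,z)\mapsto(w,z^d)$, giving a $\Z_d$-cover $\wt X\to X$ branched
  along~$S$.  Here $\wt X$ is $\wt B$ with one 2-handle.  Its attaching
  circle bounds a lift of $F$ in $\partial\wt B$, and its framing
  relative to this lift is $n/d$, since a meridian upstairs covers a
  meridian of $K$ with degree~$d$.  The handle therefore adds an
  orthogonal summand $\langle n/d\rangle$ to the intersection form.
  By~(S4),
  \[
  \delta(X)=d\,\bar\sigma(K,d)+1-d.
  \]

  Apply Theorem~\ref{thm:filling} to the unbranched cover
  $\partial\wt X\to M$, and let $Y=V\cup dX$.  This closed 4-manifold
  has a $\Z_d$-cover branched along $d$ disjoint copies of $S$, of
  total self-intersection~$dn$.  By (S1) and~(S3),
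  \[
  \delta(V)+d\,\delta(X)=-\frac{(d^2-1)n}{3}.
  \]
  Divide by $d^2$ and use $|\delta(V)|\le 6d^2c(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and of the lower bound in
  Theorem~\ref{thm:A}]
  Mirroring $K$ changes the sign of $n$ and preserves $c(K)$ and
  $|\bar\sigma|$, so let $n>0$.  For $d=n$, Theorem~\ref{thm:surgery}
  reads
  \begin{equation}\label{eq:main}
    \Big|3\bar\sigma(K,n)+n-3+\frac2n\Big|\le 18\,c(M(K,n)).
  \end{equation}
  Since $0\le n-3+\frac2n\le n-1$, this gives Theorem~\ref{thm:B}.
  Seifert's algorithm, applied to a minimal diagram, produces a Seifert
  matrix of size at most~$c(K)$.  Hence $|\bar\sigma(K,n)|\le c(K)$,
  and the left side of \eqref{eq:main} is at least $n-3-3c(K)$.
\end{proof}

\begin{remark}
  We also recover the refinement \cite[Theorem~2.4]{Cha-surgery} in
  terms of the topological slice genus~$g_4(K)$.  For $n\ge2$, let $d$
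  be a prime divisor of~$n$.  The Murasugi-Tristram inequality
  $|\sigma_K(\omega)|\le 2g_4(K)$ holds for $\omega$ of prime order
  (see \cite{Powell} for the locally flat case).  So
  Theorem~\ref{thm:surgery} gives
  $6c(M(K,n))\ge\frac{d-1}{d}\big(\frac n3-1-2g_4(K)\big)$.  As
  $\frac{d-1}d\ge\frac12$, it follows that
  $c(M(K,n))\ge(|n|-3-6g_4(K))/36$ for all $n\ne0$.
\end{remark}

\section{Proof of the upper bound}

This section completes the proof of Theorem~\ref{thm:A}.  Upper bounds
of this kind are due to Matveev \cite[Proposition~2.1.13]{Matveev} and
Cha~\cite{Cha-complexities}.  We obtain ours by dualizing the standard
Heegaard diagram of a knot projection, used for instance
in~\cite{Ozsvath-Szabo}.

The duality we need is the usual one between special spines and
triangulations \cite[Section~1.1]{Matveev}.  Suppose that a 2-complex
$P$ in a closed 3-manifold $M$ is locally modeled on open subsets of
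the cone over the 1-skeleton of a tetrahedron, and that its triple
lines, its 2-dimensional strata and the components of
$M\smallsetminus P$ are open cells.  Then the dual decomposition is a
pseudo-simplicial triangulation of $M$ with one tetrahedron for each
vertex of~$P$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:A}]
  A minimal diagram of $K$ has writhe at most $c(K)$ in absolute value.
  Add kinks to make the writhe equal to~$n$.  The new diagram has $m$
  crossings, where $1\le m\le|n|+2c(K)$, and its blackboard framing
  is~$n$.

  Let $R\subset S^2$ be a regular neighborhood of the projection, made
  of a square at each crossing and bands joining the squares.  Then $K$
  lies in $H=R\times[-1,1]\subset S^3$.  Draw the following curves on
  $\Sigma=\partial H$.
  \begin{itemize}
  \item The curves $\alpha=\partial R\times0$.  They bound the disks of
    $S^2\smallsetminus R$, which cut $S^3\smallsetminus H$ into two
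    balls.
  \item In the cube over the $i$th crossing, the boundary $\beta_i$ of
    a saddle-shaped disk separating the two strands.  It consists of
    the four vertical edges of the cube, the two top edges passing over
    the lower strand, and the two bottom edges passing under the upper
    strand.  It meets $\alpha$ four times.  Cutting $H$ along the $m$
    saddles leaves a tubular neighborhood of~$K$.
  \item A blackboard longitude $\lambda$.  It follows $K$ along the top
    of $H$, except that at each undercrossing it descends the left wall
    of the incoming band, crosses the bottom of the cube, and climbs
    the left wall of the outgoing band.  It misses the $\beta_i$ and
    meets $\alpha$ in $2m$ points.
  \end{itemize}
  Thus $M(K,n)$ is obtained from the closure of $S^3\smallsetminus H$
  by attaching 2-handles along the $\beta_i$ and $\lambda$, and then a
  3-ball.  Let $P\subset M(K,n)$ be the union of $\Sigma$ and the disks
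  bounded by all these curves.  It has the required local form, its
  complement consists of three open balls, and its vertices are the
  $6m$ intersection points of the curves.

  Each curve contains a vertex, so the triple lines are open arcs.  The
  curves $\alpha$ divide $\Sigma$ into an upper and a lower copy
  of~$R$.  The $\beta_i$ cut the upper copy into disks, each following
  $K$ from one undercrossing to the next, and similarly cut the lower
  copy into disks running between overcrossings.  The arcs of
  $\lambda\smallsetminus\alpha$ cut these disks into smaller disks.  So
  all strata of $P$ are open cells, and
  \[
  c(M(K,n))\le 6m\le 6|n|+12c(K). \qedhere
  \]
\end{proof}

\end{document}
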